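\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact high-density law for self-diffusion in a mean-field-like
model of glass-forming fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the self-diffusion coefficient $D$ of the Mari-Kurchan fluid at
high density, where Szamel's pair theory and the infinite-dimensional
dynamical mean-field theory predict complete arrest. No closure and no
Gaussian assumption is used. For a bounded repulsive potential $V$ in any
dimension $d\ge 2$ we prove that
$\ln (D/D_0)\simeq -n\int d\mathbf{r}\,(\beta V-1+e^{-\beta V})$, where $n$ is
the number density. The relative error of the exponent vanishes at large
rescaled density, uniformly in $d$. For hard spheres we prove that $D$ decays
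faster than exponentially with density. In both cases cages last for times
exponentially long in $d$, under Brownian and under Newtonian dynamics.
\end{abstract}

\maketitle

Glassy dynamics is understood in detail in the limit of infinite spatial
dimension $d$. There, Maimbourg \textit{et al.} \cite{MKZ} reduced the
many-body problem to one self-consistent stochastic equation. Szamel
\cite{Szamel} recovered this equation from a theory that can be written down in
any dimension, for fluids whose interaction network has no short loops
\cite{MKK,MK}. His theory follows one pair of particles explicitly and replaces
the rest of the fluid by a friction kernel and a Gaussian noise. It predicts
that the self-diffusion coefficient $D$ vanishes above a finite density, the
same one as in the Gaussian replica theory. The infinite-dimensional equations
have since been extended, solved numerically and rederived
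\cite{AMZ,MSZ,LBRS}. Recent work confirms that the pair closure describes cage
sizes well in three dimensions \cite{Cang}.

The sharp arrest, however, is not expected to survive at finite $d$.
Charbonneau \textit{et al.} \cite{CJPZ} observed that in the Mari-Kurchan
fluid it is preempted by hopping between cages. They related hopping to void
percolation and measured hopping times that grow roughly exponentially with
density. For one tracer among immobile obstacles, simulations indicate escape
times exponential in $d$ \cite{RLG}, and the percolation threshold has been
bounded rigorously \cite{CM}. Ikeda and Zamponi \cite{IZ} have incorporated
hopping into the static replica theory. None of these works calculates $D$ for
the many-body fluid beyond the predicted transition. Rigorous results include
the positivity of $D$ for Brownian hard spheres \cite{Osada}, and both its
positivity and its high-density behavior for kinetically constrained lattice
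gases \cite{BT,ES}. We know of no corresponding asymptotic law for an
off-lattice fluid with pair forces.

In this Letter we derive such a law from the microscopic dynamics. The result
is a theorem and holds in every dimension $d\ge2$, including the
large-dimensional limit. It replaces the prediction $D=0$ of
Ref.~\cite{Szamel} by an explicit activated form. The main difficulty is the
upper bound on $D$. All particles move, and a hop of one of them can release
others, so one has to exclude every collective route to faster transport. We
do so by constructing cage centers that are almost conserved by the full
dynamics.

We consider the Mari-Kurchan model \cite{MK}: $N$ particles in a periodic cube
of side $S$, at density $n=N/S^d$, with energy
\begin{equation}
H=\sum_{i<j}V(r_{ij}),\qquad r_{ij}=x_i-x_j+A_{ij}.
\end{equation}
The quenched shifts $A_{ij}=-A_{ji}$ are independent and uniform in the cube.
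This is the loop-free model of Ref.~\cite{Szamel} in the limit of large volume
and connectivity at fixed $n$, and it is the model to whose replica solution
\cite{CJPZ} the pair theory was compared. The particles start in canonical
equilibrium and perform Brownian motion with bare diffusion coefficient $D_0$.
We denote by $\Delta(t)$ the mean-square displacement per particle, computed
from unwrapped positions and averaged over the shifts.

To treat all dimensions together we write
\begin{equation}
\beta V(r)=\bar V(s),\qquad s=(|r|/\sigma)^d ,
\end{equation}
with a fixed profile $\bar V\ge0$ that vanishes for $s\ge1$ but not
identically. At large $d$, $\ln s$ is the gap variable of
Refs.~\cite{MKZ,Szamel}. We call the potential \textit{soft} if $\bar V$ is
continuous on $[0,\infty)$ and $V$ is Lipschitz. Hard spheres correspond to
$\bar V=\infty$ for $s<1$, with reflecting dynamics. Let $\Vol$ be the volume of
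a ball of radius $\sigma$, and set
\begin{equation}\label{kappa}
m=n\Vol=\hat\phi\, d,\qquad
\kappa=\int_0^1 ds\,\big(\bar V-1+e^{-\bar V}\big).
\end{equation}
Here $\hat\phi$ is the usual rescaled volume fraction. Throughout, $o(1)$
refers to $N\to\infty$ at fixed $d$ and $\hat\phi$.

\textbf{Theorem.} \textit{Let $d\ge2$.}

\textit{(i) For a soft potential and any $\eps>0$ there is a $\hat\phi_0$,
depending on $\bar V$ and $\eps$ but not on $d$, with the following property.
If $\hat\phi\ge\hat\phi_0$ and $N$ is large enough, then for all $t\ge0$}
\begin{eqnarray}
\Delta(t)&\ge& 2dD_0t\;e^{-(\kappa+\eps)m},\label{lower}\\
\Delta(t)&\le& \eps\sigma^2/d+2dD_0t\;e^{-(\kappa-\eps)m}.\label{upper}
\end{eqnarray}

\textit{(ii) For hard spheres the statement (\ref{upper}) holds with $\kappa$
replaced by any finite number, on which $\hat\phi_0$ then depends.}

\textit{(iii) For a soft potential at any density,}
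\begin{equation}\label{alldens}
\Delta(t)\ge (1-o(1))\,2dD_0t\;e^{-2m\int_0^1(\cosh\bar V-1)ds}.
\end{equation}

Let $D$ be any limit point of $\Delta(t)/2dt$ as $t$ and $N$ tend to infinity,
in either order. For soft potentials part (i) gives the law
\begin{equation}\label{law}
\ln\frac{D}{D_0}\simeq-\,n\int d\mathbf{r}\,
\big(\beta V-1+e^{-\beta V}\big),
\end{equation}
in the sense that the ratio of the two sides tends to one as
$\hat\phi\to\infty$, uniformly in $d$. The upper bound also holds for Newtonian
particles of mass $\mu$, with $2D_0t$ replaced by $Tt^2/\mu$, whenever the
Hamiltonian flow is well defined.

The exponent has a simple meaning. A particle placed at a random point has mean
energy $n\int V$, and its excess chemical potential is
$\mu_{\rm ex}=nT\int(1-e^{-\beta V})$. Equilibrium particles occupy rare, deep
voids. To travel far, a particle has to pass through points of ordinary energy,
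at a free-energy cost $n\int V-\mu_{\rm ex}$. Equation (\ref{law}) states that
this cost is the exact barrier.

The proof uses two standard facts about reversible diffusions, applied at fixed
shifts. First, let $X(x)=(X_1,\dots,X_N)$ be Lipschitz with $X-x$ periodic. The
forward-backward martingale decomposition \cite{LZ} gives
\begin{equation}\label{LZ}
\E\,|X(x(t))-X(x(0))|^2\le 2D_0t\;\E\,\|\nabla X\|^2 ,
\end{equation}
where $\|\cdot\|^2$ is the sum of the squared matrix elements. For Newtonian
dynamics the same bound with $Tt^2/\mu$ follows by integrating
$\dot x\cdot\nabla X$ over time. Second, for a soft potential the mean-square
displacement along a unit vector $e$ of configuration space is concave in $t$,
and its asymptotic slope is \cite{KV}
\begin{equation}\label{cell}
2D_0\inf_{\chi\ {\rm periodic}}\E\,|e+\nabla\chi|^2 .
\end{equation}
It therefore exceeds $t$ times this slope at all times.

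We also use planting \cite{KZ,CJPZ}. In the planted ensemble the $x_i$ are
uniform and the $r_{ij}$, $i<j$, are independent, with density proportional to
$g=e^{-\beta V}$. Appendix I shows that it suffices to prove the theorem in
this ensemble, and we do so from now on.

The lower bounds follow from Eq.~(\ref{cell}) by immobilizing all particles
but one. At high density, the points where the remaining particle has an energy
well above $n\int V$ do not percolate, so a current can be routed around them.
This is a critical-path argument in the spirit of Refs.~\cite{AHL,CC}. It is
carried out in Appendix II.

Let us turn to the upper bound. We measure lengths in units of
$\sigma/\sqrt d$. Fix $M\ge1$, with $M\ge\max\bar V$ in the soft case, and put
$v=\min(\beta V,M)$ and $f=1-g$. Define
\begin{equation}
a=\frac1\Vol\int v,\qquad b=\frac1\Vol\int g\,(e^{v}-1).
\end{equation}
Then $a-b=\kappa$ for a soft potential, while $a-b=M$ for hard spheres. Thus
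both upper bounds follow once we obtain the exponent $a-b$.

Following the idea of Franz and Parisi \cite{FP}, we introduce a replica $x'$
that is confined near the true configuration, and write $u_i=x_i'-x_i$. The
confinement consists of $K$ concentric walls around each replica particle. A
wall is switched on only if the replica sees no low-energy site near it. To
make this precise, let
\begin{equation}
U_i(z)=\sum_{j\ne i}v(x_i'+z-x_j'+A_{ij})
\end{equation}
be the energy landscape around replica particle $i$. For $k=1,\dots,K$ we
assign to the shell $\Sigma_k=\{kL-1\le|z|\le kL+2\}$ the free energy
\begin{equation}\label{Fik}
F_{ik}=-\frac1\lambda\ln\Big(\frac1{|B_\eta|}\int_{\Sigma_k}dz\,
e^{-\lambda U_i(z)}\Big),
\end{equation}
where $B_\eta$ is the ball of radius $\eta$. With the notation
$[\![y]\!]=\min(1,\max(0,y))$, the switches and the wall energy are
\begin{eqnarray}
s_{ik}&=&[\![\,(F_{ik}-(a-2\eps)m)/\eps m\,]\!],\label{switch}\\
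\Omega_i&=&Mm\sum_{k=1}^K s_{ik}\,[\![\,|u_i|-kL\,]\!].\label{wall}
\end{eqnarray}
An outermost wall, $\psi(u)=[\![R-|u|]\!]^2$ with $R=KL+2$, is always present.
The replica has the weight
\begin{eqnarray}\label{weight}
W&=&\prod_i\psi(u_i)\,e^{-\Omega_i+\xi_i\cdot x_i'}\\
&&\times\exp\Big(-\alpha\sum_{i<j}f(x_i'-x_j'+A_{ij})
-\alpha mN|\bar u|^2\Big).\nonumber
\end{eqnarray}
Here $\bar u=N^{-1}\sum_iu_i$, and the $\xi_i$ are independent standard
Gaussian vectors. The term containing $\bar u$ suppresses uniform translations.
The constants $K,L,\lambda,\eta,\alpha$ are specified in Appendix III. They do
not depend on $d$, $\hat\phi$ or $N$.

Let $\Phi(x,\xi)=\ln\int dx'\,W$, and let $\langle\cdot\rangle$ denote the
average with weight $W$. We define the cage centers as
\begin{equation}\label{center}
X(x)=\E_\xi\langle x'\rangle=\E_\xi\nabla_\xi\Phi=\E_\xi[\,\xi\,\Phi\,],
\end{equation}
where the last step is Gaussian integration by parts. The map $X$ is Lipschitz
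and $X-x$ is periodic. Differentiation gives
$\nabla X=\E_\xi[\xi\otimes\nabla_x\Phi]$. The components of $\xi$ are
orthonormal random variables, so Bessel's inequality yields
\begin{equation}\label{bessel}
\|\nabla X\|^2\le\E_\xi|\nabla_x\Phi|^2 .
\end{equation}
This is the key step. Moving one true particle could rearrange the replica far
away, and the left-hand side contains all such rearrangements. The right-hand
side contains only local forces. (Projecting a free energy onto a random field
is familiar from the work of Aizenman and Wehr \cite{AW}.)

To evaluate these forces, note that the switches and the pair terms depend on
$x'$ only. Hence $\nabla_{x_i}\Phi=G_i+2\alpha m\langle\bar u\rangle$, where
\begin{equation}
G_i=\big\langle\nabla_{x_i}\big(\ln\psi(u_i)-\Omega_i\big)\big\rangle
\end{equation}
is the force that the walls of $i$ exert, with the derivative taken at fixed
$x'$. Translating all $x_i$ and $x_i'$ together shows that
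$\sum_i\nabla_{x_i}\Phi=\sum_i\xi_i$. Therefore
$\nabla_{x_i}\Phi=G_i-\bar G+\bar\xi$, where bars denote averages over
particles. It follows that
\begin{equation}\label{force}
N^{-1}\E\|\nabla X\|^2\le\E|G_1|^2+d/N .
\end{equation}
The last term accounts for the diffusion of the center of mass.

The problem is now static. Let $q=N^{-1}\sum_i|u_i|^2$. In Appendices IV and V
we prove that, for $\hat\phi$ above a threshold independent of $d$ and for
large $N$,
\begin{equation}\label{static}
\E\langle q\rangle\le\eps/8,\qquad \E|G_1|^2\le e^{-(a-b-8\eps)m}.
\end{equation}
The first inequality says that the replica stays close to the true
configuration. The second holds because a true particle can press on an inner
wall only when its own energy is close to $am$, and the outermost wall is
almost never reached.

We have $N^{-1}|X-x|^2\le\E_\xi\langle q\rangle$. Stationarity, the triangle
inequality and Eqs.~(\ref{LZ}) and (\ref{force}) then give
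\begin{equation}
\Delta(t)\le8\,\E\langle q\rangle+4D_0t\,\big(\E|G_1|^2+d/N\big).
\end{equation}
Inserting Eq.~(\ref{static}), restoring the unit of length and renaming $\eps$
proves Eq.~(\ref{upper}) and part (ii).

We can now compare with the pair theory. Its plateau equation \cite{Szamel} has
a right-hand side proportional to $n$, and it predicts $D=0$ at high enough
density, for soft potentials as well as for hard spheres. For soft potentials,
part (iii) shows that this prediction is not exact at any finite $d$ and
$\hat\phi$. Part (i) shows in what sense it is nevertheless right. At large
$\hat\phi$, the displacement remains of the order of the cage size for times up
to $(\sigma^2/D_0)\,e^{(\kappa-2\eps)\hat\phi d}$. By Eq.~(\ref{lower}), it has
exceeded $\sigma$ by the time $(\sigma^2/D_0)\,e^{(\kappa+\eps)\hat\phi d}$. The
correction to the infinite-dimensional solution is thus exponentially small in
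$d$, and is invisible at every order in $1/d$.

The theorem also bears on the hopping picture of Ref.~\cite{CJPZ}. Our lower
bound uses immobile neighbors, whereas our upper bound allows every collective
motion. Since the two exponents agree, facilitation does not change the leading
barrier for soft potentials. For hard spheres, part (ii) shows that a simple
exponential dependence of $D$ on density cannot persist at high density.

To summarize, we have obtained the exact leading behavior of self-diffusion in
a mean-field-like fluid, in the regime where self-consistent theories predict
arrest. The result is valid for $d=2$ and $3$ and remains valid as
$d\to\infty$.

Several questions remain open. Our threshold $\hat\phi_0$ is large, and we have
not shown that exponentially slow motion sets in at the dynamic transition
itself, which for hard spheres is at $\hat\phi_d=4.807$ \cite{MKZ}. For hard
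spheres we have only an upper bound on $D$. Finally, the proof relies on the
independence of the random shifts. It does not cover the unshifted fluid, nor
the version of the model with fixed connectivity and volume \cite{MKK}.

\newpage
\widetext
\section*{Appendix}

\subsection{I. Equivalence of the quenched and planted ensembles}

Let $Z(A)$ be the partition function. The planted law of the shifts has density
$Z/\E Z$ with respect to the uniform law, and given the shifts the positions
are canonical in both ensembles. Put $f=1-g$, $f_0=S^{-d}\int f$ and
$C(y)=\int f(r)f(r+y)\,dr$. Averaging over the shifts gives
\begin{equation}
\frac{\E Z^2}{(\E Z)^2}=\E\prod_{i<j}\big(1+k(y_i-y_j)\big)\le\E\,e^{Q},\qquad
k(y)=\frac{S^{-d}C(y)-f_0^2}{(1-f_0)^2},\qquad Q=\sum_{i<j}k(y_i-y_j),
\end{equation}
where the $y_i$ are independent and uniform in the cube. We have $\E k=0$,
$\sup|k|=O(1/N)$ and $\E|k|=O(1/N^2)$. The terms of $Q$ are pairwise
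independent, so $\E Q^2=O(1/N)$.

Conditionally on $y_1,\dots,y_{j-1}$, the sum $Q_j=\sum_{i<j}k(y_i-y_j)$ is
bounded, has mean zero and has mean absolute value $O(1/N)$. The conditional
mean of $e^{2Q_j}$ is therefore $1+O(1/N)$, and $\E e^{2Q}$ is bounded. By
uniform integrability, $\E e^Q\to1$. Thus $Z/\E Z\to1$ in mean square, and the
total variation distance between the ensembles tends to zero.

Equation (\ref{LZ}) with $X=x$ bounds the mean-square displacement of every
sample by $2dD_0t$. The two averages $\Delta(t)$ therefore differ by
$o(1)\,D_0t$, uniformly in $t$, and this error is absorbed in the statements of
the theorem. The same argument applies in the Newtonian case.

\subsection{II. Lower bounds}

In this section the potential is soft, so $v=\beta V$ and $mb=n\int f$. By
symmetry it suffices to take $e$ in Eq.~(\ref{cell}) along the first coordinate
of particle 1. We obtain a lower bound by keeping only the components of
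$e+\nabla\chi$ along the first two coordinates of that particle.

Let $y_j=x_j-A_{1j}$ and $U(z)=\sum_{j\ge2}v(z-y_j)$. Given the other positions
and shifts, the planted law of $(x_1,y_2,\dots,y_N)$ has density
$e^{mb+o(1)}e^{-U(x_1)}$ with respect to the uniform law. Hence
\begin{equation}\label{slice}
\frac{\Delta(t)}{2dD_0t}\ge e^{mb-o(1)}\,\E_y\,I,\qquad
I=\inf_\chi\frac1{S^2}\int_\Pi e^{-U}|e+\nabla\chi|^2 .
\end{equation}
Here $\Pi$ is a fixed two-dimensional coordinate torus and the $y_j$ are
independent and uniform. For any periodic divergence-free field $j$ on $\Pi$,
the Cauchy-Schwarz inequality gives
\begin{equation}\label{thomson}
I\ge\Big(\int_\Pi j\cdot e\Big)^2\Big/\Big(S^2\int_\Pi|j|^2e^{U}\Big).
\end{equation}
The choice $j=e$ and Jensen's inequality yield
$\E I\ge1/\E e^{U}\ge\exp(-n\int(e^v-1))$. This proves part (iii).

To prove Eq.~(\ref{lower}), divide $\Pi$ into $J\times J$ square cells with
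side between $3\sigma$ and $4\sigma$. Call a cell bad if $U>(a+\eps)m$ somewhere
in it, where $\eps<1$. For $\zeta\le1/2$, let $v^+(r)$ be the supremum of $v$
over the ball of radius $\zeta\sigma/d$ around $r$. Its support has volume at
most $e^\zeta\Vol\le2\Vol$ and diameter less than $3\sigma$. On this support, a
displacement by $\zeta\sigma/d$ changes $s$ by at most $\zeta e^{2\zeta}$. Since
$\bar V$ is uniformly continuous, we can choose $\zeta$, independently of $d$,
so that $\int v^+\le(a+\eps/2)\Vol$.

Each cell is covered by $(5d/\zeta)^2$ discs of radius $\zeta\sigma/d$. In a bad
cell, the center $z$ of one of them satisfies $\sum_jv^+(z-y_j)>(a+\eps)m$. For
$\theta=\eps/8M^2$ we have
\begin{equation}
n\int(e^{\theta v^+}-1)\le m\big[\theta(a+\eps/2)+2\theta^2M^2\big].
\end{equation}
If the centers $z$ lie in mutually non-adjacent cells, the functions
$v^+(z-\cdot)$ have disjoint supports. Chernoff's bound therefore shows that $l$
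given, mutually non-adjacent cells are all bad with probability at most $p^l$,
where
\begin{equation}
p=(5d/\zeta)^2\,e^{-\eps^2m/32M^2}.
\end{equation}
Since $m=\hat\phi d$, $p$ tends to zero as $\hat\phi\to\infty$, uniformly in
$d$.

Cut $\Pi$ along a grid line parallel to $e$, to obtain a cylinder. Allow steps
between any two corners of a cell. A step costs 0 if its ends are corners of a
common bad cell, and costs 1 otherwise. Let $\tau$ be the least cost of reaching
a vertex from the bottom row.

Suppose that $\tau<J/2$ somewhere on the top row. Then some self-avoiding path
of $k\ge J$ steps has at least $k/2$ free steps. One cell accounts for at most
three of its steps. The path thus uses at least $k/6$ bad cells, of which at
least $k/54$ are mutually non-adjacent. There are at most $J8^k$ paths, and at
most $4^k$ subsets of the cells containing the steps of a given path. The event
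in question has probability at most $J\sum_{k\ge J}(32p^{1/54})^k$, which is
$o(1)$ for large $\hat\phi$.

Outside this event, let $\Psi$ be $S/J$ times the bilinear interpolation of
$\min(\tau,J/2)$. It equals 0 at the bottom and $S/2$ at the top, and it is
constant on every bad cell. The field $j=(\partial_2\Psi,-\partial_1\Psi)$ is
divergence-free on $\Pi$ and vanishes on bad cells. It satisfies $|j|^2\le2$ and
$\int j\cdot e=S^2/2$. Equation (\ref{thomson}) gives
$I\ge e^{-(a+\eps)m}/8$. Inserting this in Eq.~(\ref{slice}) and renaming $\eps$
proves Eq.~(\ref{lower}).

\subsection{III. Geometric estimates and the choice of constants}

From here on $\sigma=\sqrt d$. All displacements are bounded independently of
$N$, so for large $S$ the integrals below are the same on the torus and in
$\mathbb{R}^d$. We write $f_u(r)=f(r+u)$, and similarly for $v$. Three estimates
are needed, each uniform in $d$.

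First, the intersection of two balls of radius $\sigma$ whose centers are a
distance $|u|\le2\sigma$ apart lies in a ball of radius
$(\sigma^2-|u|^2/4)^{1/2}$. Hence, for all $u$,
\begin{equation}\label{overlap}
\int f f_u\le\Vol e^{-|u|^2/8},\qquad \int vv_u\le M^2\Vol e^{-|u|^2/8}.
\end{equation}

Second, the equatorial section of a ball of radius at most $\sigma$ has
$(d-1)$-dimensional volume at most $\Vol\sqrt d/\sigma=\Vol$. Such a ball
therefore differs from its translate by $u$ in a set of volume at most
$2|u|\Vol$. The $L^1$ norm of a radial function is $\Vol$ times the $L^1$ norm
of its profile in $s$. Approximating the profiles of $f$ and $v$ by step
functions, we obtain a non-decreasing function $\omega\le2M$, independent of
$d$, such that
\begin{equation}\label{modulus}
\|f_u-f\|_1\le\Vol\,\omega(|u|),\qquad\|v_u-v\|_1\le\Vol\,\omega(|u|),\qquad
\omega(0^+)=0 .
\end{equation}

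Third, let $\varrho(u)=\|f_u-f\|_2/\sqrt\Vol$, so that
$\varrho(u)^2\le\omega(|u|)$. The number $c_f=\|f\|_2^2/\Vol$ is positive and
independent of $d$. By Eq.~(\ref{overlap}) there is an $L_1\ge1$ such that
$\varrho(u)^2\ge c_f$ for $|u|\ge L_1$. For shorter $u$, apply the triangle
inequality $\varrho(lu)\le l\varrho(u)$ with $l=\lceil L_1/|u|\rceil$. This
gives
\begin{equation}\label{strict}
\varrho(u)\ge c_1\min(|u|,1),\qquad c_1=\sqrt{c_f}/2L_1 .
\end{equation}

Given $M$ and $0<\eps<1$, we choose the constants in the following order. Set
$\lambda=\eps/4M^2$ and $K=\lceil32M^3/\eps^2\rceil$. Take $L\ge4$ such that
$Ke^{-(L-3)^2/8}\le1$, and put $R=KL+2$ and $C_0=1+KM^2/\eps$. Next take
$\eta<1$, then $\delta$, then $\alpha\le1$, small enough that
\begin{equation}\label{choices}
e^M\omega(2\eta)\le\eps,\qquad 9\delta^2\le\eps,\qquad
\frac{2Me^M\delta^2}{\eta^2}\le\eps,\qquad
e^{M+C_0}(\alpha+2C_0\delta^2)\le\eps,\qquad 6\alpha R^2\le\eps .
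\end{equation}
We also require $\alpha\le c_2\delta^2/4$, where $c_2=c_1^2/8R^2<1$. Then
$\hat\phi$ is taken large, and $N$ last of all. Since $m=\hat\phi d$, any factor
$C^d$, with $C$ determined by these constants, is at most $e^{\eps m}$ once
$\hat\phi$ exceeds a threshold independent of $d$.

In the variables $u$, the replica measure depends on $x$ and $A$ only through
the $r_{ij}$. These are independent, with density $g/\!\int\! g$, and
$\Vol/\!\int\! g=(1+o(1))\,m/N$.

\subsection{IV. The replica stays close to the true configuration}

We show that for large $\hat\phi$
\begin{equation}\label{global}
\E\langle\mathbf{1}\{q>\delta^2\}\rangle=o(1).
\end{equation}
Since $q\le R^2$ and $9\delta^2\le\eps$, this implies the first inequality in
Eq.~(\ref{static}).

Choose $\eta_1\le1$ such that $\omega(2\eta_1)/4+\eta_1^2\le c_2\delta^2/4$. In
the normalization integral, keep only the region where all $|u_i|\le\eta_1$.
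There $\psi=1$ and $\Omega_i=0$. By Jensen's inequality the integral, with the
constant factor $e^{\xi\cdot x}$ removed, is at least
\begin{equation}
|B_{\eta_1}|^N\exp\Big(-\alpha\sum_{i<j}\tilde f(r_{ij})-\alpha mN\eta_1^2\Big).
\end{equation}
Here $\tilde f$ is the average of $f_{z-z'}$ over $z$ and $z'$ uniform in
$B_{\eta_1}$. In the numerator we use $\psi e^{-\Omega_i}\le1$ and
$\E e^{\xi\cdot u}\le e^{NR^2/2}$. With
$Y_{ij}=\tilde f(r_{ij})-f(r_{ij}+u_i-u_j)$, this gives
\begin{equation}\label{firstmoment}
\E\langle\mathbf{1}\{q>\delta^2\}\rangle\le
(R/\eta_1)^{dN}e^{NR^2/2+\alpha mN\eta_1^2}
\sup_{u}\;e^{-\alpha mN|\bar u|^2}\prod_{i<j}\E\,e^{\alpha Y_{ij}},
\end{equation}
where the supremum is over $u$ with $q>\delta^2$ and all $|u_i|\le R$.

Because $|Y_{ij}|\le1$, we have
$e^{\alpha Y_{ij}}\le1+\alpha Y_{ij}+\alpha^2Y_{ij}^2$. The identity
$\int gf_u=\int gf+\Vol\varrho(u)^2/2$ implies
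\begin{equation}
\int gY_{ij}\le\frac\Vol2\big[\omega(2\eta_1)-\varrho(u_i-u_j)^2\big],\qquad
\int gY_{ij}^2\le2\Vol .
\end{equation}
By Eq.~(\ref{strict}),
\begin{equation}
\sum_{i<j}\varrho(u_i-u_j)^2\ge\frac{c_1^2}{4R^2}\sum_{i<j}|u_i-u_j|^2
=2c_2N^2\big(q-|\bar u|^2\big).
\end{equation}
As $c_2<1$, the terms containing $\bar u$ have a non-positive sum. The
logarithm of the right-hand side of Eq.~(\ref{firstmoment}) is thus at most
\begin{equation}
N\Big\{d\ln\frac R{\eta_1}+\frac{R^2}2
+\alpha m\Big[-c_2\delta^2+\frac{\omega(2\eta_1)}4+\eta_1^2+\alpha\Big]+o(1)\Big\}.
\end{equation}
The square bracket is at most $-c_2\delta^2/2$. This proves Eq.~(\ref{global})
for $\hat\phi$ above a threshold independent of $d$. The proof applies equally
when particle 1 is deleted and the normalization $1/N$ is kept in $q$ and
$\bar u$, since this affects only the $o(1)$ term.

\subsection{V. The walls are rarely touched}

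\textit{Two ways of touching a wall.} Let $v_\eta$ be the average of $v_z$ over
$z\in B_\eta$. The gradient of $\Omega_1$ with respect to $x_1$ is nonzero only
if $kL<|u_1|<kL+1$ and $F_{1k}>(a-2\eps)m$ for some $k$. In that case the ball
of radius $\eta$ around $-u_1$ lies in $\Sigma_k$. Restricting the integral in
Eq.~(\ref{Fik}) to this ball and using Jensen's inequality, we find
$F_{1k}\le\sum_jv_\eta(r_{1j}-u_j)$. The gradient of $\ln\psi$ is supported in
the separate region $R-1<|u_1|<R$, where its square is $4/\psi$. Therefore
\begin{equation}\label{split}
|G_1|^2\le M^2m^2\langle O_1\rangle+4\langle O_2\rangle,\qquad
O_1=\mathbf{1}\Big\{\sum_{j\ge2}v_\eta(r_{1j}-u_j)>(a-2\eps)m\Big\},\qquad
O_2=\frac{\mathbf{1}\{R-1<|u_1|<R\}}{\psi(u_1)} .
\end{equation}

\textit{Removing particle 1.} Let $\nu$ be the replica measure of
$u_2,\dots,u_N$ with particle 1 deleted from all terms, including the
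landscapes $U_j$. A superscript $\circ$ marks quantities of this cavity system.
The measure $\nu$ is independent of $\xi_1$ and of all $r_{1j}$. The full
replica measure is proportional to
$\nu(du)\,du_1\,\psi(u_1)e^{-\Omega_1-E_1+\xi_1\cdot u_1}$, with
\begin{equation}
E_1=\alpha\sum_{j\ge2}f(r_{1j}+u_1-u_j)+\sum_{j\ge2}(\Omega_j-\Omega_j^\circ)
+\alpha m\big(2\bar u^\circ\cdot u_1+|u_1|^2/N\big).
\end{equation}
The last term is at most $3\alpha mR^2$ in absolute value. The first sum is
non-negative. So is the second, because $v\ge0$ implies
$F_{jk}\ge F_{jk}^\circ$.

We also need an upper bound on the second sum. Let $\pi_{jk}$ be the
probability measure on $\Sigma_k$ proportional to $e^{-\lambda U_j^\circ}$.
Jensen's inequality bounds $F_{jk}-F_{jk}^\circ$ by the $\pi_{jk}$-average of
the added energy. Equations (\ref{switch}) and (\ref{wall}) then give
\begin{equation}
\Omega_j-\Omega_j^\circ\le\frac M\eps\,\mathbf{1}\{|u_j|>L\}\sum_{k=1}^K
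\int\pi_{jk}(dz)\,v(-r_{1j}+u_j-u_1+z).
\end{equation}
Add $\alpha f(r_{1j}+u_1-u_j)$ to the right-hand side, and average the result
over $\nu$ and over $u_1$ uniform in $B_1$. Call this average $w_j(r_{1j})$. The
function $w_j$ depends only on the cavity system, and it satisfies
$0\le w_j\le C_0$ and $\int w_j\le\Vol[\alpha+C_0\nu(|u_j|^2)]$. Consequently,
\begin{equation}\label{Theta}
\sum_{j\ge2}\E_{r_{1j}}\big(e^{w_j}-1\big)\le(1+o(1))\,m\,\Theta,\qquad
\Theta=e^{C_0}\big[\alpha+C_0\nu(q^\circ)\big].
\end{equation}

In the normalization integral, keep only $u_1\in B_1$, where $\psi=1$ and
$\Omega_1=0$. By Jensen's inequality the integral is at least
$|B_1|\exp(-\sum_jw_j-3\alpha mR^2)$. In the numerator we use
$E_1\ge-3\alpha mR^2$ and average over $\xi_1$. For $O=O_1$ or $O_2$ we obtain
\begin{equation}\label{cavity}
\E\langle O\rangle\le R^de^{R^2/2+\eps m}\;
\E^\circ\!\int\nu(du)\int_{B_R}\frac{du_1}{|B_R|}\;
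\E_r\Big[\psi(u_1)\,e^{-\Omega_1}\,O\,e^{\sum_jw_j(r_{1j})}\Big].
\end{equation}
Here $\E_r$ is the average over the independent variables $r_{1j}$ at fixed
$u$.

The bounds on $\E_r[\cdots]$ derived below stay finite as $N\to\infty$,
uniformly in $u$ and in the cavity system. By Eq.~(\ref{global}), configurations
with $q^\circ>\delta^2$ and cavity systems with $\nu(q^\circ)>2\delta^2$ then
contribute only $o(1)$ to Eq.~(\ref{cavity}). We may therefore assume that
$q^\circ\le\delta^2$ and, by Eq.~(\ref{choices}), that $e^M\Theta\le\eps$.

\textit{The inner walls.} We use $\psi e^{-\Omega_1}\le1$ and
$O_1\le\exp(\sum_jv_\eta(r_{1j}-u_j)-(a-2\eps)m)$. The average then factorizes
over $j$. In each factor, $e^{w_j+v_\eta}\le e^{v_\eta}+e^M(e^{w_j}-1)$, and by
Eq.~(\ref{modulus})
\begin{equation}
\int dr\,g(r)\big(e^{v_\eta(r-u_j)}-1\big)\le\Vol\big[b+e^M\omega(\eta+|u_j|)\big].
\end{equation}
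Moreover, $N^{-1}\sum_j\omega(\eta+|u_j|)\le\omega(2\eta)+2Mq^\circ/\eta^2$.
Using Eqs.~(\ref{choices}) and (\ref{Theta}), we find
\begin{equation}
\E_r[\cdots]\le\exp\big\{m\big[-(a-2\eps)+b+3\eps\big]+o(1)\big\}.
\end{equation}
For large $\hat\phi$ the factor $R^de^{R^2/2}$ is at most $e^{\eps m}$. Hence
\begin{equation}\label{O1}
\E\langle O_1\rangle\le e^{-(a-b-7\eps)m}+o(1).
\end{equation}

\textit{The outermost wall.} On the support of $O_2$ we have
$\Omega_1=Mm\sum_ks_{1k}$. Either some switch equals 1, or
$F_{1k}<(a-\eps)m$ for every $k$. Thus
\begin{equation}\label{dichotomy}
\psi\,e^{-\Omega_1}O_2\le e^{-Mm}
+\exp\Big(\lambda K(a-\eps)m-\lambda\sum_kF_{1k}\Big).
\end{equation}
By the definition (\ref{Fik}),
\begin{equation}
e^{-\lambda\sum_kF_{1k}}=\frac1{|B_\eta|^K}
\int_{\Sigma_1\times\dots\times\Sigma_K}dz_1\cdots dz_K\;
\prod_{j\ge2}e^{-\lambda Y(r_{1j}+u_1-u_j)},\qquad Y=\sum_kv_{z_k}.
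\end{equation}
Points in different shells are at least $L-3$ apart. Equation (\ref{overlap})
and the choice of $L$ give $\|Y\|_2^2\le2KM^2\Vol$. We also have
$\int Y=Ka\Vol$ and $\|f\|_2^2\le\Vol$. For any translate of $Y$, therefore,
\begin{equation}
\int g\,(e^{-\lambda Y}-1)\le-\lambda\int Y+\lambda\|f\|_2\|Y\|_2
+\frac{\lambda^2}2\|Y\|_2^2
\le\Vol\big[-\lambda Ka+\lambda M\sqrt{2K}+\lambda^2KM^2\big]
\le-\Vol\lambda K(a-\eps/2),
\end{equation}
where the last step uses the values of $\lambda$ and $K$. Since
$e^{w_j-\lambda Y}\le e^{-\lambda Y}+(e^{w_j}-1)$, the second term in
Eq.~(\ref{dichotomy}) contributes at most
$(R/\eta)^{Kd}\exp\{m(-\lambda K\eps/2+\eps)+o(1)\}$ to $\E_r[\cdots]$. The
first term contributes at most $\exp\{m(-M+\eps)+o(1)\}$. Our constants satisfy
$\lambda K\eps/2\ge M$, and $R^de^{R^2/2}(R/\eta)^{Kd}\le e^{\eps m}$ for large
$\hat\phi$. Hence
\begin{equation}\label{O2}
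\E\langle O_2\rangle\le2e^{-(M-3\eps)m}+o(1).
\end{equation}

Finally, $M\ge a-b$, and $M^2m^2+8<e^{\eps m}$ for large $\hat\phi$. Equations
(\ref{split}), (\ref{O1}) and (\ref{O2}) give the second inequality in
Eq.~(\ref{static}) for large $N$. This completes the proof of the theorem.

\end{document}
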